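\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}\def\Q{\mathbb Q}
\def\d{{\rm d}}\def\id{{\rm id}}\def\e{{\rm e}}\def\dist{{\rm dist}}
\def\<{\langle}\def\>{\rangle}\def\eps{\varepsilon}

\title{\bf Optimal Transport Maps on Path Spaces for the Uniform Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve the Monge problem on the Wiener space $C_0([0,T];\R^d)$ for the
$p$-th power of the uniform distance, with an absolutely continuous source
and an arbitrary target. For $1<p\le\infty$ an optimal map always exists.
For $p=1$ this is true if and only if $d=1$. The result for $p>1$ holds for
non-explosive elliptic diffusions on any complete manifold whose distance
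functions have no critical points, in particular on Cartan--Hadamard
manifolds. On the circle it fails for every finite $p$. No geometric
condition is needed if $p=\infty$ or if the marginals are mutually singular.
\end{abstract}

\section{Introduction}

By the theorems of Brenier \cite{Br} and McCann \cite{Mc}, an absolutely
continuous measure on $\R^d$ or on a compact Riemannian manifold can be
carried to any target by a map which is optimal for the squared distance.
Costs which are not strictly convex are harder, even in finite dimension;
see \cite{AKP,CD} for general norms and \cite{CDJ} for the $L^\infty$
problem. In infinite dimension, optimal maps are known for the squared
Cameron--Martin norm \cite{FU}, for the Cameron--Martin norm itself when
both marginals are absolutely continuous \cite{Ca}, for powers $p>1$ of a
Hilbert norm \cite[Section 6.2]{AGS}, and on loop groups \cite{FS}.

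None of these results applies to the uniform distance, which is the distance
that defines the topology of the path space. Transportation cost
inequalities for it are available on Riemannian path spaces \cite{FWW}, and
the infima in the Monge and Kantorovich problems agree by \cite{Pr}. The
question is whether the Monge infimum is attained. The closest earlier work
is that of Nolot \cite{No}. On the classical Wiener space he proved
displacement convexity of the entropy for the uniform norm, but obtained
optimal maps only for certain strictly convex Sobolev norms. To our
knowledge the case of the uniform norm has remained open. We settle it here
with no assumption on the target.

Let $M$ be a complete connected Riemannian manifold of dimension $d\ge1$,
with distance $\rho$. Fix $o\in M$ and $T>0$, and put
$$\Omega=\{x\in C([0,T];M):\ x_0=o\},\qquad
d_\infty(x,y)=\max_{t\in[0,T]}\rho(x_t,y_t).$$
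Let $Z$ be a $C^1$ vector field such that the diffusion generated by
$\frac12\Delta+Z$ does not explode, and let $P$ be its law on $\Omega$. For
probability measures $\mu,\nu$ on $\Omega$ and $1\le p\le\infty$, set
$$W_p(\mu,\nu)=\min_{\pi}\|d_\infty\|_{L^p(\pi)}\in[0,\infty],$$
where $\pi$ runs over the couplings of $\mu$ and $\nu$. The minimum is
attained, since the couplings form a weakly compact set. A Borel map
$\Phi:\Omega\to\Omega$ is called {\it $p$-optimal} if
$$\Phi_\#\mu=\nu\quad\text{and}\quad
\|d_\infty(\cdot,\Phi(\cdot))\|_{L^p(\mu)}=W_p(\mu,\nu).$$

For $a\ne b$ in $M$, let $\Sigma(a,b)\subset T_aM$ be the set of initial
unit vectors of minimal geodesics from $a$ to $b$. We use the following
condition.

\medskip\noindent
$(C)$\quad For all $a\ne b$ there is $v\in T_aM$ such that $\<v,e\>>0$ for
every $e\in\Sigma(a,b)$.

\medskip\noindent
It says that $\rho(\cdot,b)$ has no critical point other than $b$, in the
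sense of Grove and Shiohama \cite{GS}. It holds whenever minimal geodesics
are unique, for instance on $\R^d$ and on Cartan--Hadamard manifolds. Our
main theorem reads as follows.

\begin{thm}\label{T1}
Let $\mu\ll P$ and let $\nu$ be any probability measure on $\Omega$. A
$p$-optimal map from $\mu$ to $\nu$ exists in each of the following cases:
\begin{enumerate}
\item[$(1)$] $1<p<\infty$ and $(C)$ holds;
\item[$(2)$] $p=\infty$;
\item[$(3)$] $1\le p<\infty$ and $\mu,\nu$ are mutually singular.
\end{enumerate}
\end{thm}

For Monge's original exponent the answer depends on the dimension.

\begin{thm}\label{T2}
Let $M=\R^d$, $o=0$, and let $P$ be the Wiener measure.
\begin{enumerate}
\item[$(1)$] If $d=1$, there is a $1$-optimal map from every $\mu\ll P$ to
every $\nu$.
\item[$(2)$] If $d\ge2$, there is $\nu$ with $W_\infty(P,\nu)\le1$ such that
no map from $P$ to $\nu$ is $1$-optimal.
\end{enumerate}
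\end{thm}

As an application, suppose that $Z=0$, that ${\rm Ric}\ge-K$ for some $K>0$,
and that $(C)$ holds. By \cite[Theorem 1.1]{FWW}, every probability density
$F$ satisfies $W_2(P,FP)^2\le 2K^{-1}(\e^{KT}-1)\int F\log F\,\d P$. Theorem
\ref{T1} shows that a deterministic transformation of Brownian motion
achieves this bound. We do not claim that our maps are unique or adapted.

The usual proof of the Brenier--McCann theorem recovers the image of $x$
from the derivative of a Kantorovich potential at $x$. For $d_\infty$ this
derivative only sees the times at which $\rho(x_t,y_t)$ is maximal, so it
does not determine $y$. We turn this degeneracy to our advantage. If
$x\ne y$, a short initial piece of $x$ can be changed without changing
$d_\infty(x,y)$, and this piece can supply all the randomness that a
coupling needs. Its length depends on the unknown $y$ and is not bounded
below. We deal with this by a purification argument of the type introduced
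in \cite{DWW}, using Lindenstrauss's extreme point method \cite{Li}.

This leaves one obstruction: a coupling may keep part of the mass at $x$ in
place and move the rest. Under $(C)$ we exclude this by perturbing the
diffusion. The next example shows that $(C)$ cannot be dropped, even when
both marginals have bounded densities.

\paragraph{Example 1.1.} Let $M=\R/2\mathbb Z$, $o=0$ and $Z=0$. Write
$\tilde x$ for the lift of $x$ to $\R$ with $\tilde x_0=0$, and put
$$A=\{x:\ \max_t|\tilde x_t|<1\},\qquad A'=\{x:\ \tilde x_T>2\},$$
$$\mu=P(\cdot\,|A),\qquad \nu=\tfrac12\mu+\tfrac12P(\cdot\,|A').$$
If $x\in A$ and $y\in A'$, then $\tilde y-\tilde x$ takes the value $1$, so
$d_\infty(x,y)=1$. Every coupling gives mass $\frac12$ to $A\times A'$.
Hence, for $1\le p<\infty$, a coupling is optimal exactly when its remaining
mass lies on the diagonal. Its diagonal part then has marginal $\frac12\mu$.
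For a map, this marginal would be the restriction of $\mu$ to the set of
fixed points. So there is no $p$-optimal map.

\medskip
Section 2 treats couplings which move every path and proves parts (2) and
(3) of Theorem \ref{T1}. It also identifies, for $M=\R^d$ and $p=\infty$,
exactly which sources admit optimal maps to all targets. Section 3
completes the proofs of Theorems \ref{T1} and \ref{T2}. Section 4 deals with
paths whose starting point is free. The perturbation lemma for diffusions
is proved in the Appendix.

When $W_p(\mu,\nu)=\infty$, any map from $\mu$ to $\nu$ is optimal, and one
exists because $\mu$ has no atoms. In the existence proofs we therefore
assume $W_p(\mu,\nu)<\infty$.

\section{The case without resting mass}

\subsection{A purification lemma}

In this subsection all spaces are Polish, and all maps and measures are
Borel. A finite measure $\lambda$ on $X$ is called {\it diffuse over} a map
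$q:X\to Y$ if its conditional laws $\lambda_z$ given $q=z$ have no atoms for
$q_\#\lambda$-a.e.\ $z$. This property passes to every finite measure
$\lambda'\ll\lambda$, because $\lambda'_z\ll\lambda_z$ for
$q_\#\lambda'$-a.e.\ $z$.

\begin{lem}\label{L1}
Let $\lambda$ be diffuse over $q$. There is $U:X\to[0,1]$ with
$(q,U)_\#\lambda=q_\#\lambda\otimes{\rm Leb}$. Moreover, every measure
$\eta$ on $Y\times X$ with first marginal $q_\#\lambda$ equals
$(q,\Phi)_\#\lambda$ for some $\Phi:X\to X$.
\end{lem}

\begin{proof}
Take a Borel injection $\iota:X\to[0,1]$ and put
$U(x)=\lambda_{q(x)}(\iota\le\iota(x))$. Since $\iota_\#\lambda_z$ has no
atoms, $U$ is uniformly distributed under $\lambda_z$. Disintegrate $\eta$
into a kernel $(\eta_z)$. By \cite[Lemma 3.22]{Ka} there is
$G:Y\times[0,1]\to X$ with $G(z,\cdot)_\#{\rm Leb}=\eta_z$. Take
$\Phi=G(q,U)$.
\end{proof}

\begin{lem}\label{L2}
Let $\lambda$ be a finite measure on $X$ and let $q_i:X\to Y_i$, $i\ge1$, be
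maps with the following properties.
\begin{enumerate}
\item[$(a)$] $\lambda$ is diffuse over each $q_i$.
\item[$(b)$] If $i\ne j$ and $\lambda(B)>0$, there is a nonzero
$u\in L^\infty(\lambda)$ which vanishes outside $B$ and satisfies
$(q_i)_\#(u\lambda)=0$ and $(q_j)_\#(u\lambda)=0$.
\end{enumerate}
Let $\pi=\sum_i\pi_i$ be a measure on $X\times X$ with first marginal
$\lambda$, where $\pi_i\ge0$ is concentrated on $C_i\times X$. Then there
are disjoint sets $A_i\subset C_i$ covering $\lambda$-almost all of $X$, and
a map $\Phi:X\to X$, such that
\begin{equation}\label{pur}
(q_i,\Phi)_\#(\lambda|_{A_i})=(q_i\times\id)_\#\pi_i,\qquad i\ge1.
\end{equation}
\end{lem}

\begin{proof}
Write the first marginal of $\pi_i$ as $f_i\lambda$, so that $\sum_if_i=1$.
Let $\mathcal K$ be the set of sequences $(g_i)$ in $L^\infty(\lambda)$ such
that, for all $i$ and $n$,
$$0\le g_i\le1_{C_i},\qquad g_1+\dots+g_n\le1,\qquad
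(q_i)_\#(g_i\lambda)=(q_i)_\#(f_i\lambda).$$
This set is convex, contains $(f_i)$, and is compact for the product of the
weak$^*$ topologies. By the Krein--Milman theorem it has an extreme point
$(g_i)$. Since $\sum_i\int g_i\,\d\lambda=\lambda(X)$, we have
$\sum_ig_i=1$ almost everywhere.

Suppose that for some $i\ne j$ and $\eps>0$ the set
$B=\{g_i\ge\eps,\ g_j\ge\eps\}$ has positive measure. Take $u$ from $(b)$,
scaled so that $|u|\le\eps$. Replacing $(g_i,g_j)$ by $(g_i+u,g_j-u)$ or by
$(g_i-u,g_j+u)$ gives two distinct elements of $\mathcal K$ with midpoint
$(g_i)$, which is impossible. Hence $g_i=1_{A_i}$ for disjoint sets
$A_i\subset C_i$ covering almost all of $X$.

The measure $\lambda|_{A_i}$ is diffuse over $q_i$, and its image under
$q_i$ is the first marginal of $(q_i\times\id)_\#\pi_i$. Lemma \ref{L1} now
defines $\Phi$ on $A_i$.
\end{proof}

\subsection{Application to path spaces}

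For $0<\delta\le T$, let $q_\delta(x)=x|_{[\delta,T]}$. Consider the
following condition on a finite measure $\lambda$ on $\Omega$.

\medskip\noindent
$(A)$\quad $\lambda$ is diffuse over $q_\delta$ for every $\delta\in(0,T]$.

\medskip\noindent
The measure $P$ satisfies $(A)$. Indeed, by the Markov property the
conditional law of $x_{\delta/2}$ given $q_\delta(x)$ is its conditional law
given $x_\delta$. This law has no atoms, because $(x_{\delta/2},x_\delta)$
has a density on $M\times M$. Consequently every $\lambda\ll P$ satisfies
$(A)$.

\begin{prp}\label{P1}
Let $\pi$ be a finite measure on $\Omega\times\Omega$ whose first marginal
$\lambda$ satisfies $(A)$. Let $a\ge0$, put $c=\max\{a,d_\infty\}$, and
assume that $c>0$ holds $\pi$-a.e. Then there is $\Phi:\Omega\to\Omega$ such
that the distribution of $(c(x,\Phi(x)),\Phi(x))$ under $\lambda$ equals
that of $(c(x,y),y)$ under $\pi$.
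\end{prp}

\begin{proof}
For a pair $i=(m,n)$ of positive integers, set $q_i=q_{T/n}$ and
$$C_i=\Big\{x:\ \max_{t\le T/n}\rho(o,x_t)\le\frac1m\Big\},\qquad
c_i(x,y)=\max\Big\{a,\ \max_{t\ge T/n}\rho(x_t,y_t)\Big\},$$
$$E_i=\{(x,y)\in C_i\times C_i:\ c_i(x,y)>2/m\}.$$
On $C_i\times C_i$ we have $\rho(x_t,y_t)\le2/m$ for $t\le T/n$, so $c=c_i$
on $E_i$. Every pair with $c>0$ belongs to some $E_i$: first choose $m$ with
$2/m<c(x,y)$, and then take $n$ large. We can therefore write
$\pi=\sum_i\pi_i$ with $\pi_i$ concentrated on $E_i$.

Condition $(a)$ of Lemma \ref{L2} is $(A)$. To check $(b)$, note that $q_i$
and $q_j$ are both functions of $q_\delta$ for small $\delta$. Take $U$ from
Lemma \ref{L1} for $\lambda|_B$ and $q_\delta$, and put $u=(2U-1)1_B$.

Let $A_i$ and $\Phi$ be given by Lemma \ref{L2}. The function $c_i$ depends
only on $(q_i(x),y)$. By (\ref{pur}), the distribution of
$(c_i(x,\Phi(x)),\Phi(x))$ under $\lambda|_{A_i}$ is therefore that of
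$(c_i(x,y),y)$ under $\pi_i$. Since also $A_i\subset C_i$, it follows that
$(x,\Phi(x))\in E_i$ for a.e.\ $x\in A_i$. So we may replace $c_i$ by $c$ on
both sides and sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, parts $(2)$ and $(3)$]
Let $\pi$ be an optimal coupling. If $\mu$ and $\nu$ are mutually singular,
$\pi$ does not charge the diagonal, and Proposition \ref{P1} applies with
$a=0$. If $p=\infty$ and $\mu\ne\nu$, apply it with $a=W_\infty(\mu,\nu)>0$.
If $\mu=\nu$, take the identity.
\end{proof}

This proof uses only $(A)$. In the Euclidean case $(A)$ is also necessary.

\begin{prp}\label{P2}
Let $M=\R^d$, $o=0$, and let $\mu$ be any probability measure on $\Omega$.
There is an $\infty$-optimal map from $\mu$ to every $\nu$ if and only if
$\mu$ satisfies $(A)$. If $(A)$ fails, there is a target $\nu$ which admits
no $p$-optimal map for any $p\in(1,\infty]$.
\end{prp}

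\begin{proof}
Only the last assertion remains to be shown. Suppose that $\mu$ is not
diffuse over $q_\delta$. Let $e$ be a unit vector, let $x$ have law $\mu$,
and let $\xi$ be independent of $x$ and uniform on $[\delta/2,\delta]$.
Define $\nu$ as the law of $t\mapsto x_t+\min\{1,t/\xi\}e$. Then
$W_p(\mu,\nu)\le1$, and $\nu$ is diffuse over $q_\delta$.

Let $\pi$ be optimal and let $t\ge\delta$. Under $\pi$, the variable
$\<y_t,e\>$ has the law of $\<x_t,e\>+1$, and $\<y_t-x_t,e\>$ is integrable.
Truncating $\<x_t,e\>$ and $\<y_t,e\>$ at levels $\pm R$ and letting
$R\to\infty$ gives
$$1=\int\<y_t-x_t,e\>\,\d\pi\le\int d_\infty\,\d\pi
\le\|d_\infty\|_{L^p(\pi)}\le1.$$
As $p>1$, equality forces $d_\infty=1$ and $y_t=x_t+e$ almost surely. A
$p$-optimal map would thus send the conditional law of $\mu$ given
$q_\delta=z$ to that of $\nu$ given $q_\delta=z+e$. This is impossible,
since on a set of $z$ of positive measure the former has an atom and the
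latter has none.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

By Proposition \ref{P1}, it is enough to find an optimal coupling $\pi$ and
a Borel set $D$ such that
\begin{equation}\label{split}
y=x\iff x\in D,\qquad\text{for $\pi$-a.e.\ }(x,y).
\end{equation}
We then take $\Phi=\id$ on $D$, and define $\Phi$ on $D^c$ by applying the
proposition to $\pi|_{D^c\times\Omega}$ with $a=0$.

\subsection{The case $1<p<\infty$}

Consider continuous time-dependent vector fields $V:[0,T]\times M\to TM$
with $V(0,\cdot)=0$. Fix a countable family $\mathcal V$ of them which is
dense for locally uniform convergence. For $s>0$, define a continuous map
$S_s^V:\Omega\to\Omega$ by
$$(S_s^Vx)_t=\exp_{x_t}\big(sV(t,x_t)\big).$$
In general this map changes the quadratic variation, so it does not preserve
the measure class of $P$. It can nevertheless be approximated to first order
by perturbations that do. This yields the following lemma, which is proved
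in the Appendix.

\begin{lem}\label{L3}
Let $V\in\mathcal V$ and let $D\subset\Omega$ be Borel. For $P$-a.e.\
$x\in D$,
$$\liminf_{s\downarrow0}\frac1s\,\dist(S_s^Vx,D)=0.$$
\end{lem}

Condition $(C)$ enters only through the next lemma.

\begin{lem}\label{L4}
Assume $(C)$. For any $x\ne y$ in $\Omega$ there is $V\in\mathcal V$ such
that $d_\infty(S_s^Vx,y)\le d_\infty(x,y)-s/2$ for all small $s>0$.
\end{lem}

\begin{proof}
Let $r=d_\infty(x,y)$ and $J=\{t:\rho(x_t,y_t)=r\}$. This is a compact
subset of $(0,T]$. For each $u\in J$, condition $(C)$ and the compactness of
$\Sigma(x_u,y_u)$ give a continuous vector field $V^u$ on $M$ with
$\<V^u(x_u),e\>>2$ for all $e\in\Sigma(x_u,y_u)$. Limits of minimal
geodesics are minimal, so $\<V^u(x_t),e\>>2$ for all $t$ near $u$ and all
$e\in\Sigma(x_t,y_t)$. Combine finitely many $V^u$ by a partition of unity
in time, and approximate the result by an element $V$ of $\mathcal V$. We
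obtain a compact neighbourhood $J'$ of $J$ in $[0,T]$ on which $x_t\ne y_t$
and
$$\<V(t,x_t),e\>\ge1,\qquad t\in J',\ e\in\Sigma(x_t,y_t).$$

Fix a small $\eta>0$. For $t\in J'$ and $e\in\Sigma(x_t,y_t)$, put
$b=\exp_{x_t}(\eta e)$. Then
$\rho(\cdot,y_t)\le\rho(\cdot,b)+\rho(x_t,y_t)-\eta$. The function
$\rho(\cdot,b)$ is smooth near $x_t$, with gradient $-e$ at $x_t$ and with
Hessian bounded uniformly in $t$ and $e$. Hence
$$\rho\big((S_s^Vx)_t,y_t\big)\le r-s+O(s^2)$$
uniformly in $t\in J'$. Outside $J'$ we have $\rho(x_t,y_t)\le r-\kappa$ for
some $\kappa>0$, and the path moves by $O(s)$. The two bounds give the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, part $(1)$]
Let $\pi$ be an optimal coupling and let $\Gamma$ be its support. Since the
cost is continuous, $\Gamma$ is cyclically monotone
\cite[Theorem 6.1.4]{AGS}. In particular, for $(x,y),(x',y')\in\Gamma$,
\begin{equation}\label{mono}
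d_\infty(x,y)^p+d_\infty(x',y')^p\le d_\infty(x',y)^p+d_\infty(x,y')^p.
\end{equation}
The set $D=\{x:(x,x)\in\Gamma\}$ is closed. For $\mu$-a.e.\ $x\in D$, the
conclusion of Lemma \ref{L3} holds for all $V\in\mathcal V$. Suppose that
such an $x$ satisfies $(x,y)\in\Gamma$ with $r=d_\infty(x,y)>0$. Take $V$
from Lemma \ref{L4}. There are $s_j\downarrow0$ and $x^j\in D$ with
$d_\infty(x^j,S_{s_j}^Vx)\le s_j/4$. For large $j$,
$$d_\infty(x^j,y)\le r-s_j/4,\qquad d_\infty(x,x^j)=O(s_j).$$
Applying (\ref{mono}) to $(x,y)$ and $(x^j,x^j)$ gives
$$r^p\le(r-s_j/4)^p+O(s_j^p),$$
which is false for large $j$ because $p>1$. Thus $x\in D$ implies $y=x$ for
$\pi$-a.e.\ pair. The converse holds on $\Gamma$ by the definition of $D$.
This proves (\ref{split}).
\end{proof}

\subsection{The case $p=1$}

From here until the Appendix, paths take values in $\R^d$, and $\|\cdot\|$
is the uniform norm. Write $\tau_h$ for translation by $h$, acting on paths
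and on measures. Let $\gamma$ be a Gaussian measure and let $h$ belong to
its Cameron--Martin space. For every finite measure $\alpha\ll\gamma$,
\begin{equation}\label{CM}
\|\tau_{sh}\alpha-\alpha\|_{\rm TV}\to0\qquad\text{as }s\to0.
\end{equation}
Here $\|\cdot\|_{\rm TV}$ is the total mass of the variation. For a bounded
continuous density, (\ref{CM}) follows from the Cameron--Martin formula. The
general case follows by approximation in $L^1(\gamma)$.

\begin{lem}\label{L5}
Let $\gamma,h$ be as above, and let $\pi$ be a coupling whose first marginal
is absolutely continuous with respect to $\gamma$. Let $E^+,E^-$ be Borel
sets such that the first marginals of $\pi|_{E^+}$ and $\pi|_{E^-}$ are not
mutually singular. For every small $s>0$ there are measures
$0\le\pi^\pm\le\frac12\pi|_{E^\pm}$ of equal positive mass such that
\begin{equation}\label{swap}
\pi'=\pi-\pi^+-\pi^-+(\tau_{sh}\times\id)_\#\pi^+
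+(\tau_{-sh}\times\id)_\#\pi^-
\end{equation}
is a coupling with the same marginals as $\pi$.
\end{lem}

\begin{proof}
Let $\alpha^\pm$ be the first marginal of $\frac12\pi|_{E^\pm}$. By
(\ref{CM}), the measure $\beta=\alpha^+\wedge\tau_{-sh}\alpha^-$ is nonzero
for small $s$. Multiplying $\frac12\pi|_{E^\pm}$ by suitable functions of
$x$ with values in $[0,1]$, we obtain $\pi^+$ with first marginal $\beta$
and $\pi^-$ with first marginal $\tau_{sh}\beta$. Formula (\ref{swap})
interchanges these two first marginals and preserves the second ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) We use a secondary variational problem, as in \cite{AKP,AP}. The
$1$-optimal couplings form a weakly compact set. Let $\pi$ minimize
$\int\e^{-\|y-x\|}\,\d\pi$ on this set.

Let $\mathcal H$ be the countable set of continuous piecewise linear
functions $h$ with vertices in $T\Q\times\Q$, $h_0=0$ and $\|h\|=1$. For
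$h\in\mathcal H$ and $k\ge1$, let $E_{h,k}$ consist of the pairs with
$\|y-x\|>1/k$ and
$$\|y-x-sh\|=\|y-x\|-s,\qquad 0\le s\le1/k.$$
These sets cover the complement of the diagonal. Indeed, let $w=y-x$ and
$r=\|w\|>0$. The compact sets $\{t:w_t\ge r/2\}$, $\{t:w_t\le-r/2\}$ and
$\{0\}$ are disjoint. So some $h\in\mathcal H$ equals $1$ on the first and
$-1$ on the second, and then $\|w-sh\|=r-s$ for $0\le s\le r/4$.

Suppose that the first marginal of $\pi|_{E_{h,k}}$ is not singular to that
of the diagonal part of $\pi$. Apply Lemma \ref{L5} with $E^+=E_{h,k}$, with
$E^-$ the diagonal, and with $s\le1/k$. In (\ref{swap}), equal masses at
distances $r$ and $0$ are replaced by masses at distances $r-s$ and $s$. So
$\pi'$ is again $1$-optimal. But for $r>s$,
$$\e^{-(r-s)}+\e^{-s}-\e^{-r}-1=-(1-\e^{-s})(1-\e^{-(r-s)})<0,$$
contrary to the choice of $\pi$. Hence the diagonal and off-diagonal parts
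of $\pi$ have mutually singular first marginals, which is (\ref{split}).

(2) Let $d\ge2$ and $I=[T/2,T]$. Almost surely $x_t\ne0$ for all $t>0$, and
by It\^o's formula the quadratic variation of $x/|x|$ on $I$ is
\begin{equation}\label{qv}
(d-1)\int_I|x_t|^{-2}\,\d t.
\end{equation}
Fix a sequence of partitions of $I$ along which the sums of squared
increments of $x/|x|$ converge almost surely to (\ref{qv}). Let $G$ be the
Borel set of paths which do not vanish on $(0,T]$ and for which this
convergence holds. Then $P(G)=1$. For $x\in G$ put
$$(\Psi x)_t=x_t+\min\{1,2t/T\}\frac{x_t}{|x_t|}\quad(t>0),\qquad
(\Psi x)_0=0,$$
and let $\nu=\frac12(P+\Psi_\#P)$. Since $\|\Psi x-x\|=1$, we have
$W_\infty(P,\nu)\le1$ and $W_1(P,\nu)\le\frac12$.

The function $\varphi(x)=\frac2T\int_I|x_t|\,\d t$ is $1$-Lipschitz, and
$\int\varphi\,\d(\nu-P)=\frac12$. Every $1$-optimal coupling therefore
satisfies $\varphi(y)-\varphi(x)=\|y-x\|$ almost surely. Equivalently,
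\begin{equation}\label{rad}
y_t=x_t+r\frac{x_t}{|x_t|}\quad\text{for }t\in I,\qquad
\text{where }r=\|y-x\|.
\end{equation}
If $x,y\in G$ satisfy (\ref{rad}), then $y/|y|=x/|x|$ on $I$. By (\ref{qv}),
$\int_I(|x_t|+r)^{-2}\d t=\int_I|x_t|^{-2}\d t$, so $r=0$ and $y=x$. In
particular $\Psi(G)\cap G=\emptyset$, and $\nu|_G=\frac12P$. Thus under any
optimal coupling, $y=x$ holds exactly when $y\in G$, and the diagonal part
has marginal $\frac12P$. As in Example 1.1, no such coupling is induced by a
map.
\end{proof}

\section{Paths with a free starting point}

Let $X=C([0,T];\R^d)$ with the uniform norm, and define $p$-optimal maps as
before. Two distinct paths may now stay at a constant distance from each
other, so that the argument of Section 2 does not apply to them. Call a pair
$(x,y)$ {\it rigid} if $t\mapsto|y_t-x_t|$ is constant, and let $R$ be the
closed set of rigid pairs.

\begin{thm}\label{T3}
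Let $\gamma$ be a Gaussian measure on $X$ whose Cameron--Martin space
contains all smooth functions, for example the law of Brownian motion with
standard Gaussian starting point. For $1<p<\infty$ there is a $p$-optimal
map from every $\mu\ll\gamma$ to every probability measure $\nu$ on $X$.
\end{thm}

\begin{proof}
(a) {\it Choice of the coupling.} The optimal couplings form a complete
metric space for the total variation distance, and $\pi\mapsto\pi(R)$ is
continuous and bounded on it. By Ekeland's principle \cite{Ek} there is an
optimal $\pi$ such that
\begin{equation}\label{ek}
\pi'(R)\ge\pi(R)-\tfrac18\|\pi'-\pi\|_{\rm TV}
\qquad\text{for every optimal }\pi'.
\end{equation}
Let $\Gamma$ be a $\sigma$-compact subset of its support with
$\pi(\Gamma)=1$. Call $y$ a partner of $x$ if $(x,y)\in\Gamma$.

(b) {\it For $\mu$-a.e.\ $x$, all partners are at the same distance from
$x$.} For rational $a>0$, let $D_a$ be the $\sigma$-compact set of paths
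which have a partner at distance at most $a$. For smooth $h$ and $k\ge1$,
the set
$$B=\{x\in D_a:\ x+h/j\notin D_a\text{ for all }j\ge k\}$$
is disjoint from $\tau_{h/j}B$ for $j\ge k$. Hence $\gamma(B)=0$, by
(\ref{CM}) with $\alpha=\gamma|_B$. Discard these null sets for all $a,k$
and all $h$ in a countable dense set of smooth functions.

Suppose that a remaining $x$ has partners at two different distances. Then
for some $a$ we have $x\in D_a$, and $x$ has a partner $y$ with
$r=\|y-x\|>a$. Given $\eps\in(0,1)$, choose $h$ in the dense set with
$\|h-(y-x)/r\|\le\eps$. For arbitrarily small $s>0$, the path $x'=x+sh$ has
a partner $y'$ with $r'=\|y'-x'\|\le a$. By (\ref{mono}) and convexity,
$$r^p-\big(r-(1-\eps)s\big)^p\le\big(r'+(1+\eps)s\big)^p-(r')^p
\le\big(a+(1+\eps)s\big)^p-a^p.$$
Thus $(1-\eps)r^{p-1}\le(1+\eps)a^{p-1}$, which is false for small $\eps$.

(c) {\it Rigid pairs do not split mass.} For each open interval $I$ with
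rational endpoints and $\bar I\subset(0,T)$, fix a smooth function $b_I$
which is positive on $I$ and zero elsewhere. For $h=b_Iv$ with $v\in\Q^d$,
and for $k\ge1$, let $F^\pm_{h,k}$ be the Borel set of pairs such that
$$(x\pm h/j,\,y)\notin R\quad\text{and}\quad
\|y-(x\pm h/j)\|\le\|y-x\|\qquad\text{for all }j\ge k.$$
Put $E^+_{h,k}=F^+_{h,k}\cap R$ and $E^-_{h,k}=F^-_{h,k}$. The first
marginals of $\pi|_{E^+_{h,k}}$ and $\pi|_{E^-_{h,k}}$ are mutually
singular. Otherwise Lemma \ref{L5}, with $s=1/j$ and $j$ large, would give
an optimal $\pi'$ with $\pi'(R)\le\pi(R)-m$ and
$\|\pi'-\pi\|_{\rm TV}\le4m$, where $m>0$ is the mass of $\pi^+$. This
contradicts (\ref{ek}).

Now let $(x,y)\in R$, and let $y'\ne y$ satisfy $\|y'-x\|=\|y-x\|=r$. Then
$r>0$. We claim that $(x,y)\in E^+_{h,k}$ and $(x,y')\in E^-_{h,k}$ for some
$h,k$. Put $w=y-x$ and $w'=y'-x$.
\begin{itemize}
\item If $(x,y')\in R$, then at some time $w_t$ and $w'_t$ are distinct
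vectors of length $r$. Choose $I$ and $v$ so that $\<v,w_t\>>0$ and
$\<v,w'_t\><0$ on $\bar I$.
\item If $(x,y')\notin R$, choose $I$ and $v$ so that $\<v,w_t\>>0$ and
$|w'_t|<r$ on $\bar I$.
\end{itemize}
In both cases, for $h=b_Iv$ and small $s>0$, the functions $|w-sh|$ and
$|w'+sh|$ are less than $r$ on $I$ and have maximum $r$ outside $I$. This
proves the claim.

Let $(\pi_x)$ be the disintegration of $\pi$ over its first marginal. For
$\mu$-a.e.\ $x$ and all $h,k$, the measure $\pi_x$ charges at most one of
the sections of $E^+_{h,k}$ and $E^-_{h,k}$ at $x$. By (b) and the claim,
$\pi_x\otimes\pi_x$-a.e.\ pair $(y,y')$ with $(x,y)\in R$ satisfies $y'=y$.
So $\pi_x$ is a Dirac mass for a.e.\ $x$ in
$$D=\big\{x:\ \pi_x\{y:(x,y)\in R\}>0\big\}.$$
This defines $\Phi$ on $D$. The measure $\pi|_{D^c\times X}$ does not charge
$R$.

(d) {\it Purification of the rest.} Let $\lambda=\mu|_{D^c}$. For
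$i=(I,z,m)$ with $I$ as above, $z\in\Q^d$ and $m\ge1$, let $q_i$ be
restriction to $[0,T]\setminus I$, and put
$$C_i=\Big\{x:\ \max_{t\in\bar I}|x_t-z|\le\frac1m\Big\},\qquad
c_i(x,y)=\max_{t\notin I}|y_t-x_t|,$$
$$E_i=\Big\{(x,y):\ x\in C_i,\ \
\max_{t\in\bar I}|y_t-z|+\frac1m<c_i(x,y)\Big\}.$$
The sets $E_i$ cover $R^c$, and $\|y-x\|=c_i(x,y)$ on $E_i$. Apart from the
condition $x\in C_i$, membership in $E_i$ depends only on $(q_i(x),y)$. The
proof of Proposition \ref{P1} therefore defines $\Phi$ on $D^c$, once we
check the hypotheses of Lemma \ref{L2}.

Let $h_i\ne0$ be a smooth function with $q_i(h_i)=0$. Under $\gamma$ we can
write $x=x'+\xi h_i$, where $\xi$ is a nondegenerate Gaussian variable
independent of $x'$. Since $q_i(x)=q_i(x')$, condition $(a)$ follows. For
$(b)$, let $\alpha=\lambda|_B\ne0$. By (\ref{CM}), for small $s>0$ the
measure
$$\beta=\alpha\wedge\tau_{-sh_i}\alpha\wedge\tau_{-sh_j}\alpha
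\wedge\tau_{-s(h_i+h_j)}\alpha$$
is nonzero. As in the four-point perturbation of \cite{KM}, consider
$(1-\tau_{sh_i})(1-\tau_{sh_j})\beta$. This signed measure equals $u\lambda$
with $|u|\le4\cdot1_B$, and its images under $q_i$ and $q_j$ vanish. It is
nonzero, since no nonzero finite signed measure on $X$ is invariant under a
nonzero translation.
\end{proof}

\section{Appendix: proof of Lemma \ref{L3}}

The argument uses Bismut's variation of the driving noise \cite{Bi}. It
suffices to show that for each $\eps>0$ the Borel set
$$B=\{x\in D:\ \dist(S_s^Vx,D)\ge\eps s\text{ for all }0<s\le\eps\}$$
is $P$-null. Suppose not. After shrinking $B$, we may assume that all its
paths lie in one relatively compact open set $O\subset M$.

(a) {\it An extrinsic equation.} Embed $M$ isometrically in some $\R^N$.
Choose $\sigma\in C_c^\infty(\R^N;\R^{N\times N})$ such that $\sigma(a)$ is
the orthogonal projection onto $T_aM$ for all $a$ in a neighbourhood of
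$\bar O$ in $M$. Let $w$ be an $\R^N$-valued Brownian motion under a
probability $\P$, and solve
$$\d X_t=\sigma(X_t)\circ\d w_t,\qquad X_0=o.$$
Up to its exit time $\zeta$ from $O$, the process $X$ is a Brownian motion
on $M$; see \cite[Chapter 3]{Hs}. Since $Z$ is bounded on $O$, Girsanov's
theorem gives $\P(X\in B)>0$. Note that $X\in B$ implies $\zeta>T$.

Let $J_t$ be the derivative of the solution flow at $o$. It is continuous,
adapted and invertible. It maps $T_oM$ onto $T_{X_t}M$ for $t\le\zeta$,
because the columns of $\sigma$ are tangent to $M$ near $\bar O$.

(b) {\it Perturbations.} For a bounded progressively measurable
$\R^N$-valued process $k$, let
$$\d X^s_t=\sigma(X^s_t)\circ\d w_t+s\,\sigma(X^s_t)k_t\,\d t,\qquad
X^s_0=o.$$
All derivatives of $\sigma$ are bounded. The Burkholder--Davis--Gundy and
Gronwall inequalities, followed by variation of constants, give
\begin{equation}\label{der}
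\lim_{s\to0}\E\max_{t\le T}\Big|\frac{X^s_t-X_t}s-v_t\Big|^2=0,\qquad
v_t=J_t\int_0^tJ_u^{-1}\sigma(X_u)k_u\,\d u.
\end{equation}
By Girsanov's theorem, $X^s$ has the law of $X$ under the measure with
density $\exp(-s\int_0^T\<k,\d w\>-\frac{s^2}2\int_0^T|k|^2\d t)$. This
density tends to $1$ in $L^1(\P)$. So the law of $X^s$ under $\P$ tends to
that of $X$ in total variation.

Let $G\supset B$ be open in $C([0,T];\R^N)$. Then
$$\P(X\in B,\ X^s\notin B)\le\P(X\in G,\ X^s\notin G)
+\P(X^s\in G\setminus B).$$
The first term tends to $0$ by (\ref{der}). The second tends to
$\P(X\in G\setminus B)$, which can be made arbitrarily small. Therefore
\begin{equation}\label{stay}
\lim_{s\to0}\P(X\in B,\ X^s\notin B)=0.
\end{equation}

(c) {\it Choice of $k$.} The process
$$a_t=J_{t\wedge\zeta}^{-1}V(t\wedge\zeta,X_{t\wedge\zeta})\in T_oM$$
is continuous and adapted, with $a_0=0$. Extend it by $0$ to negative times.
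For $\eta,\Lambda>0$ put
$$a^\eta_t=\frac1\eta\int_{t-\eta}^ta_u\,\d u,\qquad
k_t=J_t\dot a^\eta_t\,1_{\{t<\zeta,\ |J_t\dot a^\eta_t|\le\Lambda\}}.$$
The vector $k_t$ is tangent to $M$ at $X_t$ for $t<\zeta$, so
$\sigma(X_t)k_t=k_t$. On the event where $\zeta>T$ and
$\max_{t\le T}|J_t\dot a^\eta_t|\le\Lambda$, we thus have $v_t=J_ta^\eta_t$.
Moreover, $a^\eta\to a$ uniformly as $\eta\to0$. Choosing first $\eta$ small
and then $\Lambda$ large, we find that
$$H=\Big\{X\in B,\ \max_{t\le T}|v_t-V(t,X_t)|<\eps/4\Big\}$$
has positive probability.

(d) {\it Conclusion.} In $\R^N$ we have $\exp_a(sV(t,a))=a+sV(t,a)+O(s^2)$,
uniformly for $(t,a)\in[0,T]\times\bar O$. By (\ref{der}) and (\ref{stay}),
for every small $s$ there is an outcome in $H$ for which
$$X^s\in B\quad\text{and}\quad\max_{t\le T}|X^s_t-(S_s^VX)_t|<\eps s/2.$$
On a compact subset of $M$, $\rho(a,b)\le2|a-b|$ whenever $|a-b|$ is small
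enough. Since $B\subset D$, this outcome satisfies
$\dist(S_s^VX,D)<\eps s$, although $X\in B$. This contradicts the definition
of $B$.\qed

\end{document}
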